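\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\quo}{\mathsf q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sd}{\mathsf d}
\newcommand{\cat}{\mathsf c}
\newcommand{\val}{\mathsf v}
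\newcommand{\Gm}{G_{\textup{max}}(R)}
\newcommand{\Kfl}{K_0\mathbf{mod}_{\textup{fl}}(R)}
\newcommand{\tcs}{\textup{cs}}
\newcommand{\tsim}{\textup{sim}}

\title[The transfer theorem for HNP rings]{A short proof of the transfer theorem for hereditary Noetherian prime rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a bounded hereditary Noetherian prime (HNP) ring whose stably free right $R$-ideals are free.
A theorem of Smertnig provides a transfer homomorphism from the non-zero-divisors of $R$ to a monoid of zero-sum sequences over a subset of the ideal class group, with catenary degree at most two in the fibers.
We give a short proof of this theorem, including its extension to certain non-bounded rings and the resulting formula for catenary degrees.
The proof rests on a dimension count, the choice of a minimal submodule, and the Jordan--H\"older induction.
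It needs neither the structure theory of projective modules over HNP rings nor the decomposition of modules into uniserial summands.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero-divisor of a Noetherian ring may factor into atoms in many ways, and even the number of factors may vary.
The usual way to understand this is to find a transfer homomorphism to a monoid of zero-sum sequences, which turns questions on sets of lengths into combinatorial questions about an abelian group.
A bound for the catenary degree in the fibers allows one to treat catenary degrees in the same way.
For commutative Dedekind domains and Krull monoids both steps are classical; see \cite[Chapter 3]{GHK06}.

Noncommutative versions were obtained for normalizing Krull monoids in \cite{Ger13} and for arithmetical maximal orders in \cite{Sme13,BS15}.
For classical hereditary orders there is earlier work of Estes \cite{Est91}.
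Smertnig \cite{Sme19} then treated bounded \emph{hereditary Noetherian prime \textup{(}HNP\textup{)} rings} whose stably free right $R$-ideals are free.
He constructed a transfer homomorphism to the monoid of zero-sum sequences over a subset $\Gm$ of the ideal class group, showed that its catenary degree in the fibers is at most $2$, and deduced a formula for catenary degrees \cite[Theorems 4.4 and 4.10, Corollary 4.13]{Sme19}.
In place of boundedness, two weaker conditions on simple modules suffice.

For a bounded Dedekind prime ring $R$, the composition factors of $R/aR$ can be put in any order, and this leads quickly to a transfer homomorphism.
That case is presented in the recent exposition \cite{Sme26}, which refers to \cite{Sme19} for the considerably more technical general one.
In general the simple modules come in \emph{towers}, and whole towers have to be moved at once.
The divisor theories of Rump and Yang \cite{RY16} and of Vitas \cite{Vit26} address a related problem, the multiplication of ideals.
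We know of no proof of the general transfer theorem other than the original.

In this paper we reprove the three cited results under their original hypotheses; they appear as Theorem~\ref{t-transfer}, Theorem~\ref{t-fibers}, and Corollary~\ref{c-cat}.
From \cite{Sme19} we keep the homomorphisms themselves, and the use of Schanuel's Lemma to recognize principal right ideals.
The proof is simpler in three places.

First, \cite{Sme19} builds on the theory of towers, genera, and Steinitz classes in the monograph of Levy and Robson \cite{LR11}.
We need only one formula, the Euler characteristic of a module of finite length against an unfaithful simple module, and we prove it directly.
Second, to find a submodule consisting of exactly one tower, \cite[Lemmas 3.18 and 3.19]{Sme19} decompose a module into uniserial summands and solve a covering problem for arithmetic progressions.
We observe that any submodule that is minimal subject to containing a tower will do (Lemma~\ref{l-minimal}).
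Third, the bound in the fibers is obtained in \cite[Section 4.1]{Sme19} from a double induction and an exchange argument with a case distinction.
We show instead, by the usual Jordan--H\"older induction, that any two series with tower factors are connected by changing one term at a time (Proposition~\ref{p-jh}).
The bound follows because every factorization is a coarsening of such series.

Section~\ref{s-background} fixes notation and lists the two facts on HNP rings that we take from the literature.
Section~\ref{s-modules} contains the module theory.
Its statements up to Proposition~\ref{p-class} are known, and are proved here so that no structure theory is hidden in a citation.
In Section~\ref{s-transfer} we obtain all versions of the transfer theorem from a single construction.

\emph{From now on, $R$ denotes an HNP ring that is not Artinian.}

\section{Background and Notation}\label{s-background}

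Modules are right modules unless stated otherwise, and $\subset$ allows equality.
We write $R^\bullet$ for the monoid of non-zero-divisors.
A \emph{right $R$-ideal} is a right ideal that meets $R^\bullet$, and $R$ is \emph{bounded} if every one-sided ideal that meets $R^\bullet$ contains a nonzero ideal.
Apart from general module theory and homological algebra, we use the following facts and their left-hand versions.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{h-goldie}
The ring $R$ has a simple Artinian two-sided quotient ring $\quo(R)$, we have $R^\bullet=R\cap\quo(R)^\times$, and every nonzero ideal meets $R^\bullet$ (Goldie's theory; see \cite[Chapters 2 and 3]{MR01}).
\item\label{h-length}
If $Q\subset P$ are finitely generated projective modules, then $P/Q$ has finite length precisely when the uniform dimensions $\udim P$ and $\udim Q$ agree \cite[Corollary 12.17]{LR11}.
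In other words, a finitely generated module has finite length precisely when it is torsion.
\end{enumerate}
In particular, $R/aR$ has finite length for $a\in R^\bullet$, and every simple module is a quotient of such a module.
A free right $R$-ideal has the form $aR$ with $a\in R^\bullet$, as one sees from its uniform dimension.
We call $R$ \emph{Hermite} if every stably free right $R$-ideal is free.

Let $W$ be an unfaithful simple module.
The ring $R/\ann W$ is primitive and Artinian, hence simple Artinian.
Thus $W$ has finite dimension over the division ring $\End W$.
For a finitely generated module $M$, put
\[
\rho(M,W)=\dim_{\End W}\Hom(M,W).
\]
This is the length of $M/M\ann W$.
Two finitely generated projective modules $P$ and $Q$ have the same \emph{genus} if $\udim P=\udim Q$ and $\rho(P,W)=\rho(Q,W)$ for all unfaithful simple $W$.
The differences $[Q]-[P]$ of such pairs form the \emph{ideal class group} $G(R)\subset K_0(R)$.

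Let $\Kfl$ be the free abelian group on the isomorphism classes of simple modules.
A module $M$ of finite length has a class $(M)=\sum_W[M:W]\,(W)$ in this group, where $[M:W]$ is the multiplicity of $W$ as a composition factor.
Since $aR/abR\cong R/bR$, the map $\theta(a)=(R/aR)$ is a homomorphism on $R^\bullet$, and it vanishes only on units.
Its image is denoted by $\cP(R)$.

\subsection{Factorizations and transfer homomorphisms}

Let $H$ be a cancellative monoid.
An \emph{atom} is a non-unit that is not a product of two non-units.
A \emph{\textup{(}rigid\textup{)} factorization} $z=u_1*\cdots*u_k$ of a non-unit $a$ is a representation $a=u_1\cdots u_k$ with atoms $u_i$, taken up to the insertion of $\varepsilon\varepsilon^{-1}$, for units $\varepsilon$, between neighboring factors.
Its length is $|z|=k$.
A unit has a single factorization, of length $0$.
For $H=R^\bullet$, a factorization of $a$ is determined by its \emph{chain}
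\[
R\supset u_1R\supset u_1u_2R\supset\cdots\supset aR.
\]

\begin{defi}
Let $B$ be a commutative cancellative monoid without non-trivial units, generated by its atoms.
A homomorphism $\varphi\colon H\to B$ is a \emph{transfer homomorphism} if
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{t1} it is surjective and only units are mapped to $1$, and
\item\label{t2} whenever $\varphi(a)=st$, we can write $a=bc$ with $\varphi(b)=s$ and $\varphi(c)=t$.
\end{enumerate}
It is a \emph{weak transfer homomorphism} if \ref{t1} holds and, whenever $\varphi(a)=s_1\cdots s_k$ with $k\ge1$ and atoms $s_i$, there is a factorization $u_1*\cdots*u_k$ of $a$ such that the $\varphi(u_i)$ are the $s_i$ in some order.
\end{defi}

Under a transfer homomorphism, $u$ is an atom if and only if $\varphi(u)$ is, and every factorization of $\varphi(a)$ lifts to one of $a$.
So $a$ and $\varphi(a)$ have the same set of lengths.
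We write $\cF(X)$ for the multiplicative free abelian monoid on a set $X$, and $\val_x(S)$ for the exponent of $x$ in $S\in\cF(X)$.
For a subset $G_0$ of an abelian group, the \emph{monoid of zero-sum sequences} $\cB(G_0)$ consists of all $g_1\cdots g_n\in\cF(G_0)$ with $g_1+\cdots+g_n=0$.

The following notions are from \cite{BS15,Sme19}.
A \emph{distance} $\sd$ is an integer-valued pseudometric on the factorizations of each element that is unchanged by attaching a common factorization on the left or right, and that satisfies
\[
\big||z|-|z'|\big|\le\sd(z,z')\le\max\{|z|,|z'|,1\}.
\]
The \emph{catenary degree} $\cat_\sd(H)$ is the least $N\in\mathbb N_0\cup\{\infty\}$ such that any two factorizations of an element are joined by a finite sequence of factorizations of that element with steps of distance at most $N$.
If it is $0$, then $H$ is \emph{$\sd$-factorial}.
Two factorizations of an element lie in the same \emph{fiber} of a transfer homomorphism $\varphi$ if their atoms have the same images up to order.
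The \emph{catenary degree in the fibers} $\cat_\sd(H,\varphi)$ is defined like $\cat_\sd(H)$, with the two factorizations and the joining sequence confined to one fiber.

Specific distances occur only in Corollary~\ref{c-cat}.
Given an equivalence relation on atoms, one may cancel equivalent atoms from $z$ and $z'$ in pairs, as long as possible, and take the larger of the two remaining lengths.
On $B$, equality of atoms gives the usual distance, with catenary degree $\cat_p(B)$.
On $R^\bullet$, the relations $(R/uR)=(R/vR)$ and $R/uR\cong R/vR$ give the \emph{composition distance} $\sd_\tcs$ and the \emph{similarity distance} $\sd_\tsim$.
The \emph{rigid distance} $\sd^*$ is the edit distance in which replacing $m$ consecutive atoms by $n$ atoms costs $\max\{m,n,1\}$; see \cite[Section 3]{BS15}.
Both $\sd_\tsim$ and $\sd^*$ are at least $\sd_\tcs$.

\section{Towers and modules of finite length}\label{s-modules}

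We start with extensions of simple modules; for their general theory see \cite{GW79} and \cite[\S15]{LR11}.
What we need can be read off from the transpose, a standard duality (cf.\ \cite[\S17]{LR11}).

\begin{lemma}\label{l-ext}
For every unfaithful simple module $W$ there is a simple module $W^-$ such that the following hold for all simple modules $V$.
\begin{enumerate}
\item The dimension of $\Ext^1(V,W)$ over $\End W$ is $1$ if $V\cong W^-$, and $0$ otherwise.
\item $\Ext^1(W^-,V)=0$ unless $V\cong W$.
\end{enumerate}
In particular, $W\mapsto W^-$ is injective on isomorphism classes.
\end{lemma}

\begin{proof}
Let $M=P/Q$ have finite length, with $P$ and $Q$ finitely generated projective.
Put $M^t=\Ext^1(M,R)$ and $P^*=\Hom(P,R)$.
As $\Hom(M,R)=0$, the sequence
\[
0\to P^*\to Q^*\to M^t\to0
\]
is exact.
Dualizing preserves the uniform dimension of projectives, so the left module $M^t$ has finite length.
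Dualizing again gives $M^{tt}\cong M$.
Since $\Ext^2$ vanishes, $M\mapsto M^t$ is exact on modules of finite length, and so it matches the simple right modules with the simple left modules.
Tensoring the sequence with a module $N$, and using $N\otimes_RP^*\cong\Hom(P,N)$, gives
\[
\Ext^1(M,N)\cong N\otimes_RM^t,\quad\text{naturally in $N$.}
\]

Let $V$ and $Y$ be simple right and left modules, respectively.
If an ideal $\mathfrak a$ annihilates just one of them, then either $V\mathfrak a=V$ and $\mathfrak aY=0$, or $V\mathfrak a=0$ and $\mathfrak aY=Y$.
Hence $V\otimes_RY=0$ unless $\ann V=\ann Y$.
Now $R/\ann W$ is a matrix ring over $\End W$.
Its only simple right module is the space of rows $W$, its only simple left module is the space of columns $W'$, and $W\otimes_RW'\cong\End W$.
Thus $W^-=(W')^t$ has both properties.
\end{proof}

A \emph{tower} is an equivalence class for the relation generated by $W\sim W^-$ on isomorphism classes of simple modules.
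It is \emph{trivial} if it has one member.
We call a module $M$ of finite length \emph{balanced} if $W\mapsto[M:W]$ is constant on every tower.
If two terms of a short exact sequence are balanced, so is the third.

The equality in the next lemma is a form of \cite[Lemma 2.4]{Sme19}, which rests on \cite[\S32]{LR11}.
We obtain it from the Euler form, as is customary for hereditary algebras \cite{Rin76}.

\begin{lemma}\label{l-euler}
Let $M=P/Q$ have finite length, with $P$ and $Q$ finitely generated projective.
For every unfaithful simple module $W$,
\begin{equation}\label{e-euler}
[M:W]-[M:W^-]=\rho(P,W)-\rho(Q,W)\le\rho(M,W).
\end{equation}
Thus $M$ is balanced if and only if $P$ and $Q$ have the same genus.
In particular, $R/aR$ is balanced for all $a\in R^\bullet$.
\end{lemma}

\begin{proof}
Take dimensions over $\End W$ in the exact sequence
\[
0\to\Hom(M,W)\to\Hom(P,W)\to\Hom(Q,W)\to\Ext^1(M,W)\to0.
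\]
This gives $\rho(P,W)-\rho(Q,W)=\rho(M,W)-\dim\Ext^1(M,W)$, and hence the inequality.
The right side is additive on short exact sequences, because $\Ext^2$ vanishes.
By Lemma~\ref{l-ext} it equals $[M:W]-[M:W^-]$ for simple $M$, and so for all $M$.
\end{proof}

Every simple module occurs in some $R/aR$, and then its whole tower occurs there.
Hence towers are finite.
As $W\mapsto W^-$ is injective, a tower is either a \emph{cycle tower}, whose members are unfaithful and are permuted cyclically by this map, or a \emph{faithful tower} $W_1,\ldots,W_n$, in which only $W_1$ is faithful and $W_i^-=W_{i-1}$ for $i\ge2$.
So our towers are those of \cite{LR11,Sme19}.
Put $(T)=\sum_{W\in T}(W)$.
Then $M$ is balanced if and only if $(M)$ is a \emph{sum of towers} $(T_1)+\cdots+(T_n)$ with $n\ge0$.

\subsection{The class group}

The results of this subsection correspond to Lemma 3.13, Theorem 3.15, and Proposition 3.17 of \cite{Sme19}.

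\begin{lemma}\label{l-realize}
Every sum of towers equals $(R/I)$ for some right $R$-ideal $I$.
\end{lemma}

\begin{proof}
By induction it suffices, given a balanced module $R/I$ and a tower $T$, to find $J\subset I$ with $(I/J)=(T)$.
Let $J\subset I$ be any right $R$-ideal and $W$ a simple module with $[I/J:W]=0$.
Then $J$ maps onto $W$.
Indeed, if $W$ is faithful, then $wJ\ne0$ for some $w\in W$.
If $W$ is unfaithful, then \eqref{e-euler} gives $\rho(J,W)\ge\rho(I,W)=\rho(R,W)>0$.
Starting with $J=I$ and passing to kernels, we can therefore add the members of $T$ to $I/J$ one at a time.
\end{proof}

For $M=P/Q$ as in Lemma~\ref{l-euler}, the element $[Q]-[P]$ of $K_0(R)$ depends only on $M$, by Schanuel's Lemma.
It is additive in $M$, because all modules between $Q$ and $P$ are projective.
We obtain a homomorphism
\[
\Phi\colon\Kfl\to K_0(R),\qquad (P/Q)\mapsto[Q]-[P].
\]
The \emph{class} of a tower $T$ is $\langle T\rangle=\Phi((T))$.
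It lies in $G(R)$ by Lemma~\ref{l-euler}.
Let $\Gm$ be the set of classes of towers.
By Lemma~\ref{l-realize}, it consists of the elements $[I]-[R]$ for which $(R/I)$ is a single tower, in agreement with \cite{Sme19}.

The transfer theorem is stated in \cite{Sme19} for the group $\cC(R)$, the free abelian group on the towers modulo the subgroup generated by $\cP(R)$.
Part (3) below serves only to show that this makes no difference.

\begin{prop}\label{p-class}
Let $R$ be Hermite.
\begin{enumerate}
\item A right $R$-ideal $I$ is principal if and only if $\Phi((R/I))=0$.
\item The monoid $\cP(R)$ consists of the sums of towers in the kernel of $\Phi$.
\item The map $\Phi$ induces an isomorphism $\cC(R)\to G(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
The equality $[I]=[R]$ says that $I$ is stably free.
This proves (1), and (2) follows with Lemmas \ref{l-euler} and~\ref{l-realize}.

(3) Every tower occurs in some $R/aR$.
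Hence every element of $\cC(R)$ is represented by a sum of towers, and (2) gives injectivity.
After adding a common summand, an element of $G(R)$ takes the form $[Q]-[R^n]$ with $Q$ in the genus of $R^n$.
Embed $Q$ in $Q\otimes_R\quo(R)\cong\quo(R)^n$.
Multiplying by a common left denominator, we may assume $Q\subset R^n$.
Then $R^n/Q$ is balanced by \ref{h-length} and Lemma~\ref{l-euler}, and its class is a preimage.
\end{proof}

\subsection{Tower series}

For the rest of the paper we assume:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{f1} All faithful towers are trivial.
\end{enumerate}
A module $M$ of finite length \emph{contains} a tower if every member of that tower is a composition factor of $M$.
The number of towers it contains, with multiplicity, is
\[
r(M)=\sum_T\ \min_{W\in T}\,[M:W].
\]
A \emph{tower series} of $M$ is a chain $M=M^0\supset M^1\supset\cdots\supset M^n=0$ in which each $(M^{j-1}/M^j)$ is a single tower.
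If one exists, then $M$ is balanced and $n=r(M)$.

\begin{lemma}\label{l-minimal}
Let $M$ be a module of finite length.
\begin{enumerate}
\item If $N$ is minimal among the submodules of $M$ that contain some tower, then $(N)$ is a single tower.
\item If $0\le n\le r(M)$, then some submodule of $M$ has a tower series of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T$ be a tower contained in $N$.
No maximal submodule of $N$ contains $T$.
So every simple quotient of $N$ belongs to $T$ and has multiplicity one in $N$.
In particular, $T$ is the only tower contained in $N$.
On the other hand, if an unfaithful simple module $W$ is not a quotient of $N$, then $\rho(N,W)=0$ and \eqref{e-euler} gives
\begin{equation}\label{e-mono}
[N:W]\le[N:W^-].
\end{equation}

Enumerate $T$ as $W_1,\ldots,W_m$, with $W_1$ a quotient of $N$ and $W_i^-=W_{i-1}$ for $i\ge2$.
This is possible because $T$ is trivial or a cycle.
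Each $W_i$ either is a quotient of $N$ or satisfies \eqref{e-mono}, so $[N:W_i]=1$ by induction on $i$.
Any other tower is trivial, or is a cycle all of whose members satisfy \eqref{e-mono}.
Either way the multiplicities are constant on it, and they vanish because $N$ does not contain it.
Thus $(N)=(T)$.

(2) If $n\ge1$, choose $N$ as in (1).
Then $r(M/N)=r(M)-1$, and we apply induction to $M/N$.
\end{proof}

Call two chains of the same length \emph{adjacent} if they differ in at most one term.

\begin{prop}\label{p-jh}
Let $M$ be a balanced module.
\begin{enumerate}
\item Every chain of balanced submodules can be refined to a tower series of $M$.
\item Any two tower series of $M$ are joined by a finite sequence of tower series, each adjacent to the next.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{l-minimal}(2) with $n=r(M)$, every balanced module has a tower series.
Apply this to the factors of the chain.

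(2) We use induction on $n=r(M)$, and may assume $n\ge2$.
Let the two series begin with $M\supset A$ and $M\supset B$.
The module $A/(A\cap B)$ embeds in $M/B$, whose class is a single tower.
Hence $r(A\cap B)\ge r(A)-1=n-2$.
By Lemma~\ref{l-minimal}(2), some $C\subset A\cap B$ has a tower series of length $n-2$.
Both $A/C$ and $B/C$ are balanced with $r=1$, so this series extends to two adjacent tower series
\[
M\supset A\supset C\supset\cdots\supset0\qquad\text{and}\qquad M\supset B\supset C\supset\cdots\supset0.
\]
The induction hypothesis for $A$ and for $B$ joins them to the given ones.
\end{proof}

\section{Transfer homomorphism}\label{s-transfer}

In this section $R$ is Hermite and satisfies \ref{f1}.
We consider the following two conditions from \cite{Sme19}, in which $V$ and $W$ are simple modules.
\begin{enumerate}[leftmargin=1.6cm]
\item[(F2)] $\Ext^1(V,W)=0$ whenever the towers of $V$ and $W$ have different classes.
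\item[(F2s)] $\Ext^1(V,W)=0$ whenever the towers of $V$ and $W$ are different.
\end{enumerate}
By \ref{f1}, an unfaithful simple module lies in a cycle tower, and so has the form $U^-$.
Lemma~\ref{l-ext} therefore shows:
\begin{equation}\label{e-ext}
\text{if $\Ext^1(V,W)\ne0$, then $V$ and $W$ lie in one tower or are both faithful.}
\end{equation}
A bounded ring has no faithful simple modules, and thus satisfies \ref{f1}, (F2), and (F2s).

\begin{defi}
A \emph{coloring} is a map $\gamma$ from the set of towers onto a set $X$ such that towers of the same color have the same class, and $\Ext^1(V,W)=0$ whenever the towers of $V$ and $W$ have different colors.
\end{defi}

Fix a coloring.
Each color has a class in $G(R)$.
Let $\cB_\gamma\subset\cF(X)$ be the monoid of those products of colors whose classes add up to $0$.
Define a homomorphism
\[
\theta_\gamma\colon R^\bullet\to\cB_\gamma,\qquad
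\theta_\gamma(a)=\gamma(T_1)\cdots\gamma(T_n)\quad\text{if }(R/aR)=(T_1)+\cdots+(T_n).
\]
By Proposition~\ref{p-class}(2), it is well defined and satisfies \ref{t1}.

For a module $M$ of finite length and $x\in X$, let $M_x$ be the largest submodule whose composition factors all lie in towers of color $x$.
We recall the usual block decomposition.

\begin{lemma}\label{l-block}
We have $M=\bigoplus_{x\in X}M_x$.
If $M$ is balanced, then so is every $M_x$.
\end{lemma}

\begin{proof}
The sum is direct, since its summands have no common composition factors.
If $M\ne0$, take a simple submodule $V$, of color $y$ say.
By induction on the length, $M/V$ is the sum of the modules $(M/V)_x=L_x/V$.
Now $L_y\subset M_y$.
For $x\ne y$ we have $\Ext^1(L_x/V,V)=0$, and hence $L_x\subset V+M_x$.
This proves the first claim, and the second follows because each tower has just one color.
\end{proof}

Let $a\in R^\bullet$ and $M=R/aR$, and put $n_x=r(M_x)=\val_x(\theta_\gamma(a))$.
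A \emph{flag} $F$ for $a$ is a choice of a tower series
\[
M_x=F_x^0\supset F_x^1\supset\cdots\supset F_x^{n_x}=0
\]
for each $x\in X$.
Flags exist by Proposition~\ref{p-jh}(1).
If $S$ divides $\theta_\gamma(a)$ in $\cF(X)$, define a right $R$-ideal $F(S)\supset aR$ by
\[
F(S)/aR=\bigoplus_{x\in X}F_x^{\val_x(S)}.
\]
Then $(R/F(S))$ is a sum of towers whose colors multiply to $S$, and $F(S)\supset F(S')$ if $S$ divides $S'$.

\begin{prop}\label{p-flag}
Let $a\in R^\bullet$ and $\theta_\gamma(a)=S_1\cdots S_k$ with $k\ge1$ and all $S_i\in\cB_\gamma$.
\begin{enumerate}
\item For every flag $F$, we can write $a=a_1\cdots a_k$ with $\theta_\gamma(a_i)=S_i$ and
\begin{equation}\label{e-flag}
a_1\cdots a_iR=F(S_1\cdots S_i)\quad\text{for all $i$.}
\end{equation}
In particular, $\theta_\gamma$ is a transfer homomorphism.
\item Conversely, if $a=a_1\cdots a_k$ with $\theta_\gamma(a_i)=S_i$, then \eqref{e-flag} holds for some flag $F$.
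\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $S_1\cdots S_i\in\cB_\gamma$, Proposition~\ref{p-class}(1) gives $F(S_1\cdots S_i)=b_iR$ with $b_i\in R^\bullet$, and $\theta_\gamma(b_i)=S_1\cdots S_i$.
Choose $b_0=1$ and $b_k=a$.
The elements $a_i=b_{i-1}^{-1}b_i$ lie in $R^\bullet$ and have the required properties.

(2) The submodules $N^i=a_1\cdots a_iR/aR$ of $M$ are balanced.
For each $x$, their components $N^i_x$ form a chain of balanced submodules of $M_x$ with $r(M_x/N_x^i)=\val_x(S_1\cdots S_i)$.
Refine each of these chains to a tower series.
\end{proof}

\begin{thm}[{\cite[Theorem 4.4]{Sme19}}]\label{t-transfer}
Let $R$ be a Hermite HNP ring satisfying \ref{f1} and \textup{(F2)}; for instance, let $R$ be Hermite and bounded.
\begin{enumerate}
\item The map $\overline\theta\colon R^\bullet\to\cB(\Gm)$, with $\overline\theta(a)=\langle T_1\rangle\cdots\langle T_n\rangle$ whenever $(R/aR)=(T_1)+\cdots+(T_n)$, is a transfer homomorphism.
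\item Under \textup{(F2s)}, the map $\theta\colon R^\bullet\to\cP(R)$ is a transfer homomorphism too.
\item If all faithful towers have class $0$, then $\theta$ is a weak transfer homomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition~\ref{p-flag}(1) to three colorings.
For (1), color each tower by its class.
For (2), give each tower its own color; then $\cB_\gamma$ is $\cP(R)$, written multiplicatively, by Proposition~\ref{p-class}(2).

For (3), give each cycle tower its own color and all faithful towers one further color.
This is a coloring by \eqref{e-ext}.
Let $\theta(a)=D_1+\cdots+D_k$ with atoms $D_i$ of $\cP(R)$.
By Proposition~\ref{p-class}(2), each $D_i$ is either a sum of cycle towers or a single faithful tower.
Write $a=u_1\cdots u_k$ such that $\theta(u_i)$ and $D_i$ have the same colors, with multiplicity.
For indices of the first kind, $\theta(u_i)=D_i$.
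The remaining $\theta(u_i)$ are single faithful towers with the same sum as the remaining $D_i$, and so agree with them up to order.
Each $u_i$ is an atom, because $\theta(u_i)$ is one and $\theta$ satisfies \ref{t1}.
\end{proof}

\begin{remark}
Condition \ref{f1} was used only in Lemma~\ref{l-minimal} and in \eqref{e-ext}.
The examples in \cite[Section 6]{Sme19} show that it cannot be omitted.
\end{remark}

\subsection{Catenary degrees}

Proposition~\ref{p-flag} describes all factorizations in a fiber by two data, a flag and an ordering.
We change them one at a time.

\begin{thm}[{cf.\ \cite[Theorem 4.10]{Sme19}}]\label{t-fibers}
For every coloring $\gamma$ and every distance $\sd$ on $R^\bullet$, we have $\cat_\sd(R^\bullet,\theta_\gamma)\le2$.
In particular, $\cat_\sd(R^\bullet,\overline\theta)\le2$ under \textup{(F2)}, and $\cat_\sd(R^\bullet,\theta)\le2$ under \textup{(F2s)}.
\end{thm}

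\begin{proof}
Two distinct factorizations of an element with adjacent chains have the form $y*u*v*y'$ and $y*u'*v'*y'$ with $uv=u'v'$.
So their distance is at most $2$, and it suffices to connect each fiber by such steps.

Let $u_1*\cdots*u_k$ be a factorization of a non-unit $a$, and put $S_i=\theta_\gamma(u_i)$.
For a flag $F$ and a permutation $\sigma$ of $\{1,\ldots,k\}$, let $z(F,\sigma)$ be the factorization of $a$ whose chain has the terms
\[
F(S_{\sigma(1)}\cdots S_{\sigma(i)}),\qquad 0\le i\le k.
\]
By Proposition~\ref{p-flag}, the $z(F,\sigma)$ are exactly the members of the fiber of $u_1*\cdots*u_k$.

Interchanging $\sigma(i)$ and $\sigma(i+1)$ affects only the $i$-th term.
Hence, for fixed $F$, all $z(F,\sigma)$ are connected.
By Proposition~\ref{p-jh}(2), it remains to connect $z(F,\sigma)$ to $z(F',\sigma)$ for one $\sigma$ of our choice, when $F$ and $F'$ differ only in a single module $F_x^j$ with $0<j<n_x$.
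Choose $\sigma$ so that the $S_i$ in which $x$ occurs come first.
Then $\val_x(S_{\sigma(1)}\cdots S_{\sigma(i)})$ increases strictly with $i$ until it reaches $n_x$.
It equals $j$ for at most one $i$, so the two chains are adjacent.
\end{proof}

We finish with the formula for the catenary degree.
The two modules used to exclude the value $1$ for the similarity distance are those of \cite[Proposition 4.12]{Sme19}.

\begin{cor}[{cf.\ \cite[Corollary 4.13]{Sme19}}]\label{c-cat}
Let $R$ be as in Theorem~\ref{t-transfer}, and let $\sd$ be one of $\sd_\tcs$, $\sd^*$, and $\sd_\tsim$.
In the last case, assume that $\Gm=G(R)$ and that, if $|G(R)|=2$, at least two towers have nonzero class.
Then either $R^\bullet$ is $\sd$-factorial, or
\[
\cat_\sd(R^\bullet)=\max\big\{\cat_p\big(\cB(\Gm)\big),\,2\big\}.
\]
\end{cor}

\begin{proof}
Put $c=\cat_p(\cB(\Gm))$.
We first argue as in \cite[Proposition 4.6]{BS15}.
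Two factorizations of $\overline\theta(a)$ at distance $N\ge1$ have lifts at distance at most $N$: use \ref{t2} to split off their common atoms from $a$ first.
With Theorem~\ref{t-fibers}, this gives $\cat_\sd(R^\bullet)\le\max\{c,2\}$.
Conversely, all factorizations lift, and the images of $z$ and $z'$ have distance at most $\sd_\tcs(z,z')\le\sd(z,z')$.
So $\cat_\sd(R^\bullet)\ge c$, and it remains to show $\cat_\sd(R^\bullet)\ne1$.

Two factorizations of one element never have distance $1$ in $\sd_\tcs$ or in $\sd^*$, by cancellation in $\cP(R)$ and in $R^\bullet$, respectively.
This settles these two cases.
Let $\sd=\sd_\tsim$ and suppose $\cat_\sd(R^\bullet)\le1$.
Then $R^\bullet$ is $\sd_\tcs$-factorial, and in particular all factorizations of an element have the same length.

We claim that $G(R)=0$.
If $|G(R)|\ge3$, there are nonzero $g_1,g_2,g_3\in G(R)$ with sum $0$.
Then $\prod_{i=1}^3 g_i\cdot(-g_i)$ has factorizations of lengths $2$ and $3$, a contradiction.
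If $|G(R)|=2$, take towers $T_1\ne T_2$ of nonzero class, right $R$-ideals $I_j$ with $(R/I_j)=2(T_j)$, and submodules $K_j\subset R/I_j$ with $(K_j)=(T_j)$.
Then $I_1+I_2=R$, so $R/(I_1\cap I_2)\cong R/I_1\oplus R/I_2$, and $I_1\cap I_2=aR$ by Proposition~\ref{p-class}(1).
The submodules $R/I_1$ and $K_1\oplus K_2$ give factorizations of $a$ at composition distance $2$, again a contradiction.

Thus $u$ is an atom if and only if $(R/uR)$ is a single tower.
If all towers are trivial, then $\sd_\tsim=\sd_\tcs$ and $\cat_\sd(R^\bullet)=0$.
Suppose instead that $T$ is a cycle tower $W_1,\ldots,W_n$ with $n\ge2$ and $W_i^-=W_{i-1}$, indices taken modulo $n$.
If $U$ is uniserial of finite length with top $W_i$, then $\Ext^1(W_{i-1},U)\to\Ext^1(W_{i-1},W_i)$ is onto.
An extension with nonzero image has $U$ as its only maximal submodule, and so is uniserial.
Hence there are uniserial modules $U_1$ and $U_2$ with composition factors, from the top, $W_1,\ldots,W_n$ and $W_2,\ldots,W_n,W_1$.
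The module $M=U_1\oplus U_2$ is cyclic, since $M/\rad M\cong W_1\oplus W_2$ is.
So $M\cong R/aR$ for some $a\in R^\bullet$, and the factorizations of $a$ correspond to the submodules $K\subset M$ with $(K)=(T)$.

If $K$ is uniserial, then $K\cap U_j=0$ for some $j$.
If $M/K$ is uniserial, then $K+U_j=M$ for some $j$.
In either case $M=K\oplus U_j$ by length, and both $K$ and $M/K$ are uniserial.
Hence for each factorization of $a$ either both modules are uniserial or neither is, and factorizations of different kinds have similarity distance $2$.
Both kinds occur, for $K=U_1$ and $K=\rad U_1\oplus\soc U_2$.
This contradicts $\cat_\sd(R^\bullet)\le1$.
\end{proof}

\begin{thebibliography}{GHK06}

\bibitem[BS15]{BS15}
N.~R. Baeth and D.~Smertnig, \emph{Factorization theory: from commutative to noncommutative settings}, J. Algebra \textbf{441} (2015), 475--551.

\bibitem[Est91]{Est91}
D.~R. Estes, \emph{Factorization in hereditary orders}, Linear Algebra Appl. \textbf{157} (1991), 161--164.

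\bibitem[Ger13]{Ger13}
A.~Geroldinger, \emph{Non-commutative Krull monoids: a divisor theoretic approach and their arithmetic}, Osaka J. Math. \textbf{50} (2013), 503--539.

\bibitem[GHK06]{GHK06}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-unique factorizations. Algebraic, combinatorial and analytic theory}, Chapman \& Hall/CRC, 2006.

\bibitem[GW79]{GW79}
K.~R. Goodearl and R.~B. Warfield, Jr., \emph{Simple modules over hereditary Noetherian prime rings}, J. Algebra \textbf{57} (1979), 82--100.

\bibitem[LR11]{LR11}
L.~S. Levy and J.~C. Robson, \emph{Hereditary Noetherian prime rings and idealizers}, Math. Surveys Monogr. 174, Amer. Math. Soc., 2011.

\bibitem[MR01]{MR01}
J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Rin76]{Rin76}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

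\bibitem[RY16]{RY16}
W.~Rump and Y.~Yang, \emph{Hereditary arithmetics}, J. Algebra \textbf{468} (2016), 214--252.

\bibitem[Sme13]{Sme13}
D.~Smertnig, \emph{Sets of lengths in maximal orders in central simple algebras}, J. Algebra \textbf{390} (2013), 1--43.

\bibitem[Sme19]{Sme19}
D.~Smertnig, \emph{Factorizations in bounded hereditary Noetherian prime rings}, Proc. Edinb. Math. Soc. (2) \textbf{62} (2019), 395--442; arXiv:1605.09274.

\bibitem[Sme26]{Sme26}
D.~Smertnig, \emph{Divide and transfer: non-unique factorizations beyond commutativity}, arXiv:2602.06222 (2026).

\bibitem[Vit26]{Vit26}
D.~Vitas, \emph{Multiplicative one-sided ideal theory of hereditary Noetherian prime rings}, arXiv:2606.09683 (2026).

\end{thebibliography}

\end{document}
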